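\documentclass[a4paper,12pt]{amsart}
\usepackage{microtype,mathtools,amssymb,a4wide,hyperref}
\usepackage[utf8]{inputenc}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\df}{\operatorname{def}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Best constants in the stability of the concentration inequality]{Best constants in the stability of the concentration inequality on polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the stability of the concentration inequality for complex polynomials of degree at most $N$ on sets of spherical measure $\ell$, with the optimal dependence on $N$ and $\ell$ and with the best absolute constant. When $N\ell/(1-\ell)$ exceeds an absolute threshold, we determine the exact stability constant for each $N$ and $\ell$, together with all the extremal polynomials.
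\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Concentration problems, such as the one posed by Donoho and Stark \cite{DS} for band-limited functions, ask how much of the mass of a function can be carried by a set of given measure. We consider this question in the space $\mathcal P_N$ of polynomials of degree at most $N$, with $N\ge2$. The norm is
\[
\|P\|_N^2=(N+1)\int_\C\frac{|P(z)|^2}{(1+|z|^2)^N}\,dm(z),\qquad dm(z)=\frac{dA(z)}{\pi(1+|z|^2)^2},
\]
where $dA$ is the Lebesgue measure. The monomials $e_n(z)=\binom Nn^{1/2}z^n$ form an orthonormal basis, and the normalized reproducing kernels are $\kappa_{N,a}(z)=(1+z\bar a)^N(1+|a|^2)^{-N/2}$. All polynomials denoted by $P$ will have norm one. The concentration of $P$ in a measurable set $\Omega$ is
\[
C_{N,\Omega}(P)=(N+1)\int_\Omega\frac{|P(z)|^2}{(1+|z|^2)^N}\,dm(z).
\]
Let $m(\Omega)=\ell\in(0,1)$, and let $\Omega^*$ be the centered disc of the same measure. It is known \cite{LS,KNOT,Fr} that
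\[
C_{N,\Omega}(P)\le C_{N,\Omega^*}(1)=1-(1-\ell)^{N+1}.
\]

Garc\'ia-Ferrero and Ortega-Cerd\`a \cite[Theorem 1.1]{GO} proved that this inequality is stable. If $D_N(P)=\inf_{a,\theta}\|P-e^{i\theta}\kappa_{N,a}\|_N$, then
\begin{equation}\label{eq:GO}
C_{N,\Omega}(P)\le\big(1-C(1-\ell)^{N+1}D_N(P)^2\big)\,C_{N,\Omega^*}(1)
\end{equation}
for an unspecified absolute constant $C>0$. Their proof builds on the work of G\'omez, Guerra, Ramos and Tilli \cite{GGRT} on the inequality of Nicola and Tilli \cite{NT} in the Fock space. Related estimates are known in Bergman spaces \cite{GKMR}, in several variables \cite{GO2} and for Wehrl-type entropies \cite{FNT,NRT1,NRT2}. These works give the optimal power of the distance, but not the optimal constant.

Our aim is to find that constant. We define the deficit and the best stability constant by
\[
\df_N(P,\ell)=C_{N,\Omega^*}(1)-\max_{m(\Omega)=\ell}C_{N,\Omega}(P),\qquad
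c_N(\ell)=\inf_{D_N(P)>0}\frac{\df_N(P,\ell)}{D_N(P)^2},
\]
and we write
\[
b_N(\ell)=C_{N,\Omega^*}(1)-C_{N,\Omega^*}(e_1)=(N+1)\ell(1-\ell)^N.
\]
The first result covers all degrees and all measures.

\begin{thm}\label{thm:all}
For every $N\ge2$, every $\Omega\subset\C$ with $m(\Omega)=\ell\in(0,1)$ and every $P\in\mathcal P_N$ with $\|P\|_N=1$,
\[
C_{N,\Omega}(P)\le C_{N,\Omega^*}(1)-\tfrac12\,b_N(\ell)\,D_N(P)^2 .
\]
The factor $\frac12$ cannot be replaced by a larger absolute constant.
\end{thm}

The dependence on $N$ and $\ell$ is better than in \eqref{eq:GO} by a factor of at least $\max\{1,(N+1)\ell\}/(1-\ell)$. It is optimal, because $P=e_1$ gives $c_N(\ell)\le b_N(\ell)/(2-\sqrt2)$. We will also see that the largest admissible constant in \eqref{eq:GO} is $C=\frac12$.

We now turn to the exact value of $c_N(\ell)$. There are two natural candidates,
\[
c_N^0(\ell)=(N+1)\,\ell\Big(1-\frac\ell2\Big)(1-\ell)^{N-1},\qquad
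c_N^1(\ell)=\frac{\df_N(e_1,\ell)}{D_N(e_1)^2}.
\]
The first comes from the perturbations $1+\varepsilon e_2$ as $\varepsilon\to0$. In the second, $D_N(e_1)^2=2-2(1-1/N)^{(N-1)/2}$, the optimal set is an annulus, and
\[
\df_N(e_1,\ell)=1-(1-\ell)^{N+1}-N(N+1)\max_{0\le a\le1-\ell}\int_a^{a+\ell}x(1-x)^{N-1}dx .
\]
By a \emph{rotation} of $P$ we mean a unimodular multiple of its image under the usual unitary action of $SU(2)$.

\begin{thm}\label{thm:exact}
There is an absolute constant $s_0$ such that, if $N\ge2$ and $N\ell/(1-\ell)\ge s_0$, then
\[
c_N(\ell)=\min\{c_N^0(\ell),\,c_N^1(\ell)\}.
\]
If $c_N^0(\ell)<c_N^1(\ell)$, the infimum defining $c_N(\ell)$ is not attained. Otherwise it is attained exactly at the rotations of $e_1$.
\end{thm}

Both alternatives occur. For fixed $\ell$ and large $N$, the first holds if $\ell<2-\sqrt e$ and the second if $\ell>2-\sqrt e$.

The threshold $s_0$ comes from a compactness argument and we have not computed it. Below it we do not determine $c_N(\ell)$. Some threshold is necessary, since for every $N\ge4$ the formula is false for small $\ell$. In fact, the behavior of $c_N(\ell)$ as $\ell\to0$ encodes the smallest weighted sup norm in $\mathcal P_N$. This quantity is the maximal geometric entanglement of symmetric states \cite{AMM}, for which we know of no closed formula. See Section~\ref{sec:sharp}.

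Theorem~\ref{thm:all} also gives an explicit form of \cite[Theorem 1.2]{GO}. For a convex continuous function $\Phi$ on $[0,1]$, let $S_{N,\Phi}(P)=-(N+1)\int_\C\Phi\big(|P|^2(1+|z|^2)^{-N}\big)\,dm$ be the generalized Wehrl entropy.

\begin{cor}\label{cor:Wehrl}
For every such $\Phi$ and every $P\in\mathcal P_N$ with $\|P\|_N=1$,
\[
S_{N,\Phi}(P)-S_{N,\Phi}(1)\ge\tfrac12\big(S_{N,\Phi}(e_1)-S_{N,\Phi}(1)\big)D_N(P)^2 .
\]
\end{cor}

Taking $P=e_1$ shows that this constant is within a factor $2+\sqrt2$ of the best one, for all $N$ and $\Phi$.

The proofs distinguish two regimes for the super-level sets of the weighted polynomial. Once these sets separate the zeros of $P$, we improve the differential inequality of \cite{NT,KNOT,Fr} by counting the zeros on each side. Before that they are simply connected, and we use a strengthened Saint-Venant inequality for holomorphic discs in $\C^2$ (Lemma~\ref{lem:disc}).

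The article is organized as follows. Section~\ref{sec:level} contains the estimates for super-level sets, and Section~\ref{sec:proofs} the proofs of the main results. In Section~\ref{sec:Fock} we pass to the Fock space. The upper bounds for $c_N(\ell)$ are proved in Section~\ref{sec:sharp}.

\section{On the measure and shape of super-level sets}
\label{sec:level}

We identify $\C\cup\{\infty\}$ with the sphere of area one, on which $P$ has $N$ zeros counted with multiplicity. In the coordinates $x=|z|^2/(1+|z|^2)$ and $\theta=\arg z$ we have $dm=dx\,d\theta/2\pi$. Let
\[
u(z)=\frac{|P(z)|^2}{(1+|z|^2)^N},\qquad T=\max u,\qquad \mu(t)=m(\{u>t\}).
\]
The reproducing property gives $D_N(P)^2=2(1-\sqrt T)$, see \cite[Lemma 3.1]{GO}. We assume throughout that $T<1$, so that $P$ has at least two distinct zeros on the sphere.

The function $u$ is real algebraic and non-constant. Hence $\mu:[0,T]\to[0,1]$ is a decreasing homeomorphism, smooth outside the finitely many critical values of $u$. Let $u^*$ be its inverse. For $0\le w\le1$ put
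\begin{gather*}
u_w(x)=(1-w)(1-x)^N+wNx(1-x)^{N-1},\\
J(\ell)=(N+1)\int_\ell^1u^*,\qquad J_w(\ell)=(N+1)\int_\ell^1u_w=(1-\ell)^{N+1}+w\,b_N(\ell).
\end{gather*}
The functions $u_0$ and $u_1$ correspond to $P=1$ and $P=e_1$, and $\df_N(P,\ell)=J(\ell)-J_0(\ell)$. We will use repeatedly that
\begin{equation}\label{eq:ratio}
\text{if $u^*/u_w$ is non-decreasing on $[\ell',1)$, so is $J/J_w$, and $u^*/u_w\le J/J_w$ there.}
\end{equation}

The first lemma is the argument of \cite{NT,KNOT,Fr}, applied to a part of a sub-level set.

\begin{lemma}\label{lem:iso}
Let $t\in(0,T)$ be a regular value. Let $B_t$ be a non-empty union of components of $\{u\le t\}$, containing $n$ zeros, and continue it to nearby values of $t$. Then $n>Nm(B_t)$ and
\[
t\frac{d}{dt}m(B_t)\ge\frac{m(B_t)(1-m(B_t))}{n-Nm(B_t)}.
\]
\end{lemma}

\begin{proof}
The spherical Laplacian of $\log u$ is $4\pi(\sum_j\delta_{z_j}-N)$, where $z_j$ are the zeros. Thus $\int_{\partial B_t}|\nabla\log u|=4\pi(n-Nm(B_t))$. By the coarea formula, the left-hand side of the claim is $\int_{\partial B_t}|\nabla\log u|^{-1}$. The product of the two integrals is at least the squared length of $\partial B_t$. By the isoperimetric inequality this is at least $4\pi m(B_t)(1-m(B_t))$.
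\end{proof}

Taking $B_t=\{u\le t\}$ we recover the fact that $g:=u^*/u_0$ is non-decreasing. Note that $g(0)=T$.

Every component of $\{u\le t\}$ contains a zero. So there is $t_*\in(0,T]$ such that, for regular values $t$, this set is disconnected if $t<t_*$ and connected if $t>t_*$. Let $\ell_*=\mu(t_*)\in[0,1)$.

\begin{lemma}\label{lem:disconnected}
The quotient $u^*/u_w$ is non-decreasing on $[\ell_*,1)$ if $w\le\frac12$, and on $[\max\{\ell_*,2/N\},1)$ for every $w\le1$.
\end{lemma}

\begin{proof}
Let $t<t_*$ be regular and $\ell=\mu(t)$. Split $\{u\le t\}$ into two non-empty unions of components, with measures $m_i$ and $n_i\ge1$ zeros. Put $\xi_i=1-Nm_i/n_i\in(0,1)$ and $\xi=\xi_1\xi_2$, so that $n_1\xi_1+n_2\xi_2=N\ell$. Adding the two inequalities of Lemma~\ref{lem:iso} gives $-t\mu'(t)\ge\frac\ell N(\frac1\xi-1)$, that is,
\begin{equation}\label{eq:xi}
-(\log u^*)'(\ell)\le\frac N\ell\,\frac{\xi}{1-\xi}.
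\end{equation}
If $N\ell\ge2$, we may assume that $n_2\xi_2\ge1$. Then
\[
N\ell-1-(N-1)\xi=(n_2\xi_2-1)(1-\xi_1)+(n_1-1)\xi_1(1-\xi_2)\ge0,
\]
and the right-hand side of \eqref{eq:xi} is at most $\frac{N\ell-1}{\ell(1-\ell)}=-(\log u_1)'(\ell)$.

If $N\ell\le2$, then $N^2(1+(N-2)\ell)\le4(N-1)^2$. Since $n_1n_2\ge N-1$, we get
\[
\xi\le\frac{N^2\ell^2}{4(N-1)}\le\frac{(N-1)\ell^2}{1+(N-2)\ell}.
\]
The right-hand side of \eqref{eq:xi} is now at most $\frac{N(N-1)\ell}{(1-\ell)(1+(N-1)\ell)}=-(\log u_{1/2})'(\ell)$. To conclude, note that $u_{w'}/u_w$ is increasing when $w<w'$.
\end{proof}

The next lemma handles the range $t>t_*$. For scalar conformal maps, the analogues of $\cA$, $\cT$ and $\tau$ below are the area, the torsional rigidity and the maximum of the torsion function, and the Saint-Venant inequality reads $2\cT\le\cA^2$. The expansion of $\cT$ in Taylor coefficients goes back to Davenport's proof of that inequality in \cite{PS}; see also \cite{OR}. The choice of the base point is a center of mass argument as in \cite{Sz}.

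\begin{lemma}\label{lem:disc}
Let $X=\sum_{j\ge0}X_j\zeta^j$ be a non-constant holomorphic map from a neighborhood of $\overline\D$ to $\C^2$, with $|X|=\rho$ on $\partial\D$. Let $v=\rho^2-|X|^2$ and
\[
\cA=\frac1\pi\int_\D|X'|^2dA,\qquad \cT=\frac1\pi\int_\D v|X'|^2dA,\qquad \tau=\max_{\overline\D}v .
\]
Then $\tau\le\cA$ and $4\cT\le\cA^2+\tau^2$.
\end{lemma}

\begin{proof}
We may assume $\rho=1$. The three quantities do not change if $X$ is composed with an automorphism of $\D$.

\noindent\textit{Step 1: Expansion of $\cT$.}
The harmonic extension of $|X|^2$ from $\partial\D$ is $1$. Therefore
\begin{equation}\label{eq:v}
v(\zeta)=\sum_{j,l\ge1}\langle X_j,X_l\rangle\big(|\zeta|^{|j-l|}-|\zeta|^{j+l}\big)e^{i(j-l)\arg\zeta}.
\end{equation}
In particular $v(0)=\sum_{j\ge1}|X_j|^2\le\sum_{j\ge1}j|X_j|^2=\cA$, and $\tau\le\cA$ follows by invariance. Integrating term by term,
\begin{equation}\label{eq:quartic}
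\cT=\sum_{n\ge2}\sum_{j,l=1}^{n-1}G_n(j,l)\,\langle X_j\otimes X_{n-j},X_l\otimes X_{n-l}\rangle,\qquad G_n(j,l)=\min\{j,l\}-\frac{jl}n.
\end{equation}

\noindent\textit{Step 2: A Schur test.}
Fix $n$. Let $c_j=X_j\otimes X_{n-j}$ for $0<j<n$, let $c_0=c_n=0$, and put $d_j=c_j+c_{j+1}$. The sum of the four numbers $G_n(j\pm\frac12,l\pm\frac12)$ is $4G_n(j,l)-\delta_{jl}$. Hence
\[
4\sum_{j,l}G_n(j,l)\langle c_j,c_l\rangle-\sum_j|c_j|^2
=\sum_{j,l=0}^{n-1}G_n(j+\tfrac12,l+\tfrac12)\langle d_j,d_l\rangle\le\sum_{j=0}^{n-1}\omega_j|d_j|^2,
\]
where $\omega_j=\frac12(j+\frac12)(n-j-\frac12)+\frac18$ are the row sums of this symmetric matrix with positive entries. We have $\omega_{j-1}+\omega_j=j(n-j)$. Moreover $\langle c_{j+1},c_j\rangle=h_j\overline{h_{n-1-j}}$ for $1\le j\le n-2$, where $h_j=\langle X_{j+1},X_j\rangle$. Expanding $|d_j|^2$ and summing over $n$, we obtain
\begin{equation}\label{eq:schur}
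4\cT\le\cA^2+v(0)^2+\tfrac14|H|^2+|B|^2,\qquad H=\sum_{j\ge1}h_j,\quad B=\sum_{j\ge1}\big(j+\tfrac12\big)h_j .
\end{equation}

\noindent\textit{Step 3: Estimate for $H$.}
By \eqref{eq:v}, $H=\partial v(0)$. So the function $f(\zeta)=1-\langle X(\zeta),X(0)\rangle$ satisfies $f(0)=v(0)$ and $f'(0)=H$. The Schwarz--Pick lemma for maps into the ball \cite[Theorem 8.1.4]{Ru} says that $|f(\zeta)|^2\le v(0)v(\zeta)/(1-|\zeta|^2)$. Thus, for $k>0$, we have $|f|^2\le v(0)\tau(1+k^2)$ in the disc of radius $k/\sqrt{1+k^2}$. The scalar Schwarz--Pick lemma in that disc gives
\[
|H|\le\sqrt{\frac{v(0)}\tau}\;\frac{\tau-v(0)+\tau k^2}{k}.
\]
Optimizing in $k$ we get $|H|^2\le4v(0)(\tau-v(0))$. Hence $v(0)^2+\frac14|H|^2\le\tau^2$.

\noindent\textit{Step 4: Choice of the base point.}
It remains to arrange that $B=0$. Let $\lambda$ be the measure on $\partial\D$ whose density with respect to normalized arc length is $\frac12|\nabla v|$. By \eqref{eq:v}, its mass is $\cA$ and $\int\bar\zeta\,d\lambda=\sum jh_j$. This measure is conformally invariant. So, if $B(a)$ and $H(a)$ correspond to $X\big(\frac{\zeta+a}{1+\bar a\zeta}\big)$, then
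\[
\overline{B(a)}=\int_{\partial\D}\frac{\zeta-a}{1-\bar a\zeta}\,d\lambda(\zeta)+\frac12\overline{H(a)}.
\]
By Step 3, $|H(a)|^2\le4\tau v(a)\to0$ as $|a|\to1$. Thus $\overline B$ extends continuously to $\overline\D$ with boundary values $-\cA a$, and it must vanish at some point of $\D$.
\end{proof}

To apply the lemma we parametrize the levels by $t=T(1+y)^{-N}$, $y\ge0$, and we let $y_*$ correspond to $t_*$. Define
\[
E(y)=(1+y)\mu(t)-y,\qquad I(y)=\int_0^yE,\qquad \varphi(y)=y+\frac{y^2}2,\qquad F(y)=\int_0^y\varphi .
\]
If $\ell=\mu(t)$, then
\begin{equation}\label{eq:dict}
g(\ell)=T(1-E)^{-N},\qquad \frac\ell{1-\ell}=\frac{y+E}{1-E}.
\end{equation}
So $E$ is non-decreasing, with $E(0)=0$ and $E<1$. In particular $I\le yE$.

\begin{lemma}\label{lem:connected}
There is an absolute constant $C_0$ such that, for $0<y\le y_*$,
\begin{align}
I&\le\tfrac12\,yE+\tfrac14\,E^2,\label{eq:Ia}\\
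I&\le\frac F\varphi\,E+C_0E^2.\label{eq:Ib}
\end{align}
\end{lemma}

\begin{proof}
\noindent\textit{Step 1: Proof of \eqref{eq:Ia}.}
By continuity we may assume that $t>t_*$ is regular. After a rotation, $\infty$ is a zero of $P$. Since $\{u\le t\}$ is connected, each component $A_i$ of $\{u>t\}$ is a Jordan domain in $\C$ with analytic boundary. Let $h:\D\to A_i$ be a Riemann map and
\[
X=T^{1/(2N)}(P\circ h)^{-1/N}\,(1,h),\qquad\text{so that}\qquad |X|^2=\Big(\frac T{u\circ h}\Big)^{1/N}.
\]
Then $|X|\ge1$, and Lemma~\ref{lem:disc} applies with $\rho^2=1+y$. Denote its quantities by $\cA_i,\cT_i,\tau_i$.

The pull-back of $dm$ by $h$ is $\frac1\pi\partial\bar\partial\log|X|^2\,dA$. For $y'\le y$, the functions $|X|^2$ and $(1+y')\log|X|^2$ have the same gradient on $\{|X|^2=1+y'\}$. Green's formula therefore gives
\[
\frac1\pi\int_{\{|X|^2<1+y'\}}|X'|^2dA=(1+y')\,m\big(A_i\cap\{u>T(1+y')^{-N}\}\big).
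\]
It follows that $\sum\cA_i=y+E$ and $\sum\cT_i=y^2/2+I$. We use $\tau_i\le y$ for the largest component and $\tau_i\le\cA_i$ for the others. This gives $4\sum\cT_i\le(y+E)^2+y^2$, which is \eqref{eq:Ia}.

\noindent\textit{Step 2: Expansion around a flat disc.}
If $E>y/2$, then \eqref{eq:Ib} follows from \eqref{eq:Ia}. So assume $E\le y/2$. Let $A_0$ be a component on which $u$ attains the value $T$, and put $E_0=\cA_0-y\in[0,E]$. The other components satisfy $\sum\cT_i\le\frac12\sum\cA_i^2\le E^2$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\cT_0-\frac{y^2}2\le\vartheta yE_0+CE_0^2,\qquad \vartheta=\frac F{y\varphi}=\frac13+\frac1{3(y+2)}.
\end{equation}
Choose $h$ with $u(h(0))=T$. After a unitary change of coordinates in $\C^2$ we have $X_0=(1,0)$ and $X_1=(0,a)$ with $a>0$. Write $X_k=(p_k,q_k)$. Then
\[
y=a^2+\sum_{k\ge2}|X_k|^2,\qquad E_0=\sum_{k\ge2}(k-1)|X_k|^2=:|p_2|^2+2|q_3|^2+R^2,
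\]
with $R\ge0$. In particular $y/2\le y-E_0\le a^2\le y$.

The matrix $G_n$ in \eqref{eq:quartic} is the inverse of the discrete Dirichlet Laplacian. It is positive definite, with positive entries and row sums $j(n-j)/2$. So \eqref{eq:quartic} reads $\cT_0=\|Y\otimes Y\|_G^2$, where $Y=X-X_0$ and $\|\cdot\|_G$ is a Hilbert norm with $\|U\otimes V\|_G^2\le\frac12\sum j|U_j|^2\sum k|V_k|^2$.

Write $Y=X_1\zeta+Z$ and expand this norm. There are no terms of degree one in $Z$, and the term of degree four is $O(E_0^2)$. The terms of degree three vanish when $Z=(p_2\zeta^2,q_3\zeta^3)$: in that case only $n=4$ could contribute, and $X_2\perp X_1$. Hence they are $O(aE_0R)$ in general. The remaining terms are $\frac12a^4+2a^2\sum_{k\ge2}\big(|q_k|^2+\frac k{k+1}|p_k|^2\big)$. We conclude that
\begin{equation}\label{eq:expansion}
\cT_0-\frac{y^2}2\le a^2S+CaE_0R+CE_0^2,\qquad S=\sum_{k\ge2}\Big(|q_k|^2+\frac{k-1}{k+1}|p_k|^2\Big).
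\end{equation}

\noindent\textit{Step 3: The boundary condition.}
Since $|X|$ is constant on $\partial\D$, we have $p_k+aq_{k+1}=-\sum_{j\ge2}\langle X_{j+k},X_j\rangle$ for $k\ge1$. Therefore
\[
a|q_2|\le E_0,\qquad |p_2+aq_3|\le R\sqrt{E_0},\qquad |p_3+aq_4|\le E_0 .
\]
We group the terms of $S-\vartheta E_0$ in pairs $(p_k,q_{k+1})$. The pair $k=1$ contributes at most $|q_2|^2\le2E_0^2/a^2-|q_2|^2$. The pair $k=2$ contributes
\[
\frac{y|q_3|^2-|p_2|^2}{3(y+2)}\le\frac{E_0^2+2aE_0R}{a^2}.
\]
The pair $k=3$ contributes at most
\[
-\frac{|q_4|^2}{y+2}-\frac{|p_3|^2}6\le-c\big(|q_4|^2+|p_3|^2\big)+\frac{CE_0^2}{a^2}.
\]
This is clear for $y\le2$. For $y\ge2$ we have $a\ge1$, and it follows from $|q_4|\le|p_3|+E_0/a$. Finally, for $k\ge4$ the weights in $S$ are at most $\frac14$ of those in $E_0$, while $\vartheta\ge\frac13$. Altogether
\[
a^2S\le\vartheta a^2E_0-ca^2R^2+CaE_0R+CE_0^2 .
\]
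Inserting this in \eqref{eq:expansion} and using Young's inequality, we obtain \eqref{eq:goal}.
\end{proof}

We finish this section by integrating \eqref{eq:Ib}. Let $d\nu=N(N+1)(1+y)^{-N-2}dy$. From now on we write
\[
r=\frac\ell{1-\ell},\qquad s=Nr .
\]
In the variable $y$, the identities $1=(N+1)\int_0^T\mu$ and $J(\ell)=(N+1)\max_t\int_0^t(\mu-\ell)$ become
\begin{equation}\label{eq:nu}
\frac1T-1=\int_0^\infty E\,d\nu,\qquad
\frac{J(\ell)}T=\max_{\bar y\ge0}\int_{\bar y}^\infty\big[(1-\ell)(y-r)+E(y)\big]d\nu(y).
\end{equation}
The maximum is attained at the level where $\mu=\ell$. A direct computation gives
\begin{equation}\label{eq:moments}
\int_r^\infty(1-\ell)(y-r)\,d\nu=J_0(\ell),\qquad
\int_r^\infty\varphi\,d\nu=\frac N{N-1}\big(1+(N+1)\varphi(r)\big)J_0(\ell).
\end{equation}
Let $\psi(y)=\sqrt{Ny}+y$. For $\beta>0$ and a large absolute constant $K$, define
\[
I_\beta=\beta F+K\beta^2(N^{-2}-F\psi),\qquad E_\beta=I_\beta' .
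\]
Since $F\psi$ is convex and $0\le(F\psi)'\le2\varphi\psi$, we have
\begin{equation}\label{eq:Ebeta}
\beta\varphi(1-2K\beta\psi)\le E_\beta\le\beta\varphi,\qquad E_\beta'\le\beta\varphi'\le2\beta\varphi/y .
\end{equation}

\begin{lemma}\label{lem:comparison}
\begin{enumerate}
\item[(i)] If $E(y_1)<E_\beta(y_1)$ for some $y_1\in(0,y_*]$, then $I\le I_\beta$ on $[0,y_1]$.
\item[(ii)] If $I\le I_\beta$ on $[0,y_1]$, then $\int_0^{y_1}E\,d\nu\le\beta\int_0^{y_1}\varphi\,d\nu+2K\beta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F\ge y\varphi/3$ and $y^2\le N^{-2}+y^2\sqrt{Ny}$. So, if $K$ is large,
\[
I_\beta-\frac F\varphi E_\beta=K\beta^2\Big(N^{-2}+\frac{F^2\psi'}\varphi\Big)
\ge\frac{K\beta^2}{18}\big(N^{-2}+y^2\sqrt{Ny}+y^4\big)\ge C_0\beta^2\varphi^2 .
\]
By \eqref{eq:Ib}, at every point of $(0,y_*]$ where $E<E_\beta$ we also have $I<I_\beta$. Hence $I-I_\beta$ is negative at $y_1$, and it is non-decreasing wherever it is positive. This proves (i). For (ii), integrate by parts. The density of $\nu$ is decreasing and at most $2N^2$, and $I-\beta F\le K\beta^2N^{-2}$.
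\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

We will use the Hardy--Littlewood--P\'olya inequality in the following form. If $f_1$ is decreasing and $\int_0^xf_1\le\int_0^xf_2$ for $0\le x\le\ell$, with equality at $x=\ell$, then $\int_0^\ell\Phi(f_1)\le\int_0^\ell\Phi(f_2)$ for every convex $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $w_0=1-\sqrt T$. We have to show that $J\ge J_{w_0}$. The optimality of $\frac12$ is proved in Section~\ref{sec:sharp}.

\noindent\textit{Step 1: A point of tangency.}
Put $\ell'=\ell_*$ if $w_0\le\frac12$, and $\ell'=\max\{\ell_*,2/N\}$ otherwise. In the second case $N\ge4$, because $T\ge1/(N+1)$. By Lemma~\ref{lem:disconnected} and \eqref{eq:ratio}, it suffices to prove that $J\ge J_{w_0}$ on $[0,\ell']$.

Suppose that $w_0>\frac12$ and $\ell\le2/N$. Markov's inequality for the binomial distribution gives $u_0+u_1\ge1-Nx/2$. Hence
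\[
\int_0^\ell u_{w_0}\ge\sqrt T\int_0^\ell(u_0+u_1)\ge\frac{\sqrt T\,\ell}2\ge T\ell\ge\int_0^\ell u^*,
\]
and the claim holds at $\ell$.

Assume now that the claim fails somewhere in $(0,\ell']$. The function $(J-J_0)/b_N$ is non-negative and tends to $1-T>w_0$ at $0$. So it attains its minimum $w\in[0,w_0)$ over $(0,\ell']$ at some point $\ell$, and by the above $\ell\le\ell_*$. Thus $J\ge J_w$ on $[0,\ell']$, with equality at $\ell$. It follows that
\[
t:=u^*(\ell)=u_w(\ell).
\]
This is clear if $\ell<\ell'$. If $\ell=\ell'$, minimality gives $u^*(\ell)\ge u_w(\ell)$, and \eqref{eq:ratio} gives the reverse inequality.

\noindent\textit{Step 2: Use of the geometric inequality.}
Let
\[
\omega=\frac w{1-w},\qquad L=\log(1+\omega s),\qquad \Lambda=\log\frac{1-w}T,\qquad q=e^{(L+\Lambda)/N}.
\]
The condition $w<w_0$ means that $\omega<e^\Lambda-1$. In particular $\Lambda>0$. Let $y,E,I$ correspond to the level $t$. By \eqref{eq:dict}, $q=1/(1-E)$.

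Define $M_0$ by $\int_0^\ell(t/u^*)^{2/N}=\ell(1-\ell)M_0$. By Fubini's theorem,
\begin{align*}
y^2+2I&=\int_0^\ell\big[(1+y)^2-(T/u^*)^{2/N}\big]dx\\
&=(y+E)^2-(y+E)(1-E)(M_0-1).
\end{align*}
So the inequalities $I\le yE$ and \eqref{eq:Ia} say that
\begin{equation}\label{eq:two}
M-1\ge\frac{(q-1)^2}r,\qquad M-1\ge q-1-\frac{(q-1)^2}{2r}
\end{equation}
for $M=M_0$, and hence for every $M\ge M_0$.

To bound $M_0$ from above we apply the Hardy--Littlewood--P\'olya inequality, substitute $\sigma=Nx/(1-x)$ and use Jensen's inequality:
\[
M_0\le\frac1{\ell(1-\ell)}\int_0^\ell\Big(\frac t{u_w}\Big)^{2/N}dx
=\frac1s\int_0^s\Big(\frac{1+\omega s}{1+\omega\sigma}\Big)^{2/N}d\sigma\le\kappa^{2/N},
\qquad\kappa=\frac L{1-e^{-L}}.
\]
Here $\kappa=1$ if $L=0$. We take $M=\kappa^{2/N}$ in \eqref{eq:two}. Since $q>1$, we must have $L>0$.

\noindent\textit{Step 3: The contradiction.}
From \eqref{eq:two} we get
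\begin{equation}\label{eq:twob}
q-1\le\frac32(M-1),\qquad q-M\le\frac9{8r}(M-1)^2 .
\end{equation}
The first inequality implies $q\le M^{3/2}$, that is, $\Lambda\le3\log\kappa-L$. The right-hand side is a concave function of $L$. At $L=2$ it is smaller than $0.516$ and its derivative lies in $(0,0.031)$, and at $L=2.4$ its derivative is negative. Therefore $\Lambda<0.53$, and
\begin{equation}\label{eq:34}
\frac\Lambda{e^\Lambda-1}>\frac{0.53}{e^{0.53}-1}>\frac34 .
\end{equation}

Next, $\kappa=\frac L2+\frac L2\coth\frac L2\le1+\frac L2+\frac{L^2}{12}$. This implies $\kappa^2\le e^L$ and $4(\kappa-1)^2/\kappa\le L^2$. In particular $q-M\ge M\log(q/M)\ge M\Lambda/N$. The second inequality in \eqref{eq:twob} now gives
\[
s\Lambda\le\frac98\Big(2N\sinh\frac{\log\kappa}N\Big)^2\le\frac98\Big(4\sinh\frac{\log\kappa}2\Big)^2
=\frac98\cdot\frac{4(\kappa-1)^2}\kappa\le\frac98L^2 .
\]
Since $s=(e^L-1)/\omega>(e^L-1)/(e^\Lambda-1)$, we obtain
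\[
\frac\Lambda{e^\Lambda-1}<\frac98\,\frac{L^2}{e^L-1}.
\]
The function $L^2/(e^L-1)$ attains its maximum at the positive root of $e^L(2-L)=2$. This root exceeds $1.58$, and the value there is $L(2-L)<\frac23$. This contradicts \eqref{eq:34}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Wehrl}]
We have shown that $\int_0^\ell u^*\le\int_0^\ell u_w$ for $w=\frac12D_N(P)^2$, with equality at $\ell=1$. Hence $\int_0^1\Phi(u^*)\le\int_0^1\Phi(u_w)\le(1-w)\int_0^1\Phi(u_0)+w\int_0^1\Phi(u_1)$.
\end{proof}

In the rest of this section we work with sequences of triples $(N,\ell,P)$ such that $s\to\infty$. We omit the index and pass to subsequences when needed. The degree $N$ may be bounded or not, and $c,C$ are positive constants independent of the index. We first show that $e_1$ is a strict local minimizer, uniformly in $N$ and $\ell$. The reason is that $u_1$ attains its maximum on a whole circle, so that perturbations increase $T$ to first order.

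\begin{lemma}\label{lem:e1}
Assume that $s\to\infty$, that $\|P-e_1\|_N\to0$, and that $P$ is not a rotation of $e_1$. Then eventually $\df_N(P,\ell)>c_N^1(\ell)D_N(P)^2$.
\end{lemma}

\begin{proof}
\noindent\textit{Step 1: The distance.}
Let $V'$ be the disc $\{x\le1/N\}=\{|z|^2\le1/(N-1)\}$ and let $V$ be its complement in the sphere. By Rouch\'e's theorem, $P$ has exactly one zero in $V'$, and its modulus is $o(N^{-1/2})$. A rotation of that size moves $e_1$ by $o(1)$ in norm. We may therefore assume that
\[
P=\alpha e_1+Q,\qquad Q=\sum_{k\ge2}q_ke_k,\qquad 0<\varepsilon=\|Q\|_N\to0,\qquad\alpha=\sqrt{1-\varepsilon^2}.
\]
The polynomial $Q/e_1$ vanishes at $0$ and is $O(\varepsilon)$ on $V'$. Let $\eta=\max_{\partial V'}\Re(Q/e_1)$, so that $0<\eta\le C\varepsilon$. Since $u_1$ attains its maximum on $\partial V'$, we have $T\ge(\alpha+\eta)^2\max u_1$. Hence
\begin{equation}\label{eq:cusp}
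D_N(P)^2\le(1+C\varepsilon^2-c\eta)\,D_N(e_1)^2 .
\end{equation}
Carath\'eodory's coefficient inequality for $Q/e_1$ gives $|q_ke_k(z)|\le2\eta(N|z|^2)^{k/2}$. We also have $|q_ke_k(z)|\le\varepsilon(N|z|^2)^{k/2}/\sqrt{k!}$. Using the first bound for small $k$ and the second for large $k$, we see that, for each fixed $R$,
\begin{equation}\label{eq:Qsmall}
\sup_{N|z|^2\le R}|Q|^2=o(\varepsilon^2+\eta).
\end{equation}

\noindent\textit{Step 2: The outer region.}
For $W=V$ or $W=V'$, let
\[
H_W(u,t)=(N+1)\int_W(t-u)_+\,dm,\qquad j_W(t)=(N+1)\int_{W\cap\{u_1<t\}}u_1\,dm .
\]
Then $\partial_\gamma H_W(\gamma u_1,t)=-j_W(t/\gamma)$. For small $t$, let $x_t>1/N$ solve $u_1(x_t)=t$. We have $j_V(t)=(1-x_t)^N(1+Nx_t)$ and $t\le2(1-x_t)$, so
\begin{equation}\label{eq:j}
t(1-x_t)\le j_V(t)\le2t(1-x_t),\qquad j_{V'}(t)\le Ct^2\le Cj_V(t),\qquad j_V(2t)\le Cj_V(t).
\end{equation}
The last bound holds because $d\log u_1/d\log(1-x)=N-1/x\ge\frac12$ at $x=x_t$.

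Fix a small $t_1>0$, and write $(t_1-u)_+=t_1-u+(u-t_1)_+$. For $k\ge2$ we have $C_{N,V'}(e_k)\le\frac{N+1}{N(k+1)}\le\frac12$. So, by orthogonality, $(N+1)\int_V(u-\alpha^2u_1)\,dm\ge\varepsilon^2/2$.

The functions $(u-t_1)_+$ and $(\alpha^2u_1-t_1)_+$ are supported in a disc $N|z|^2\le R(t_1)$. There, $u-\alpha^2u_1$ is $O(\sup|Q|)$ and its circular means are $O(\sup|Q|^2)$. Moreover, $m(\{|\alpha^2u_1-t_1|\le\delta\})\le C(t_1)\delta/N$ for small $\delta$. Hence the integrals of these two functions over $V$ differ by $O(\sup|Q|^2/N)$. By \eqref{eq:Qsmall},
\[
H_V(u,t_1)\le H_V(\alpha^2u_1,t_1)-\tfrac12\varepsilon^2+o(\varepsilon^2+\eta).
\]
For $\gamma$ near $1$ we have $c(t_1)\le j_V(t_1/\gamma)\le3t_1$. It follows that
\begin{equation}\label{eq:outer}
H_V(u,t)\le H_V(\gamma u_1,t),\qquad\gamma=1+\Big(\frac1{6t_1}-1\Big)\varepsilon^2-o(\varepsilon^2+\eta),
\end{equation}
holds for $t=t_1$.

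We claim that \eqref{eq:outer} holds for all $t\le t_1$. Since $u>t_1$ on $\partial V$, Lemma~\ref{lem:iso} applies to $m_V(t)=m(V\cap\{u\le t\})$ with $n=N-1$. It says that $m_V<1-1/N$ and that $u_1(1-m_V(t))/t$ is non-decreasing. For $\gamma u_1$ the same quotient is constant. So the difference between $m_V$ and its analogue for $\gamma u_1$ changes sign at most once, from negative to positive. As $H_V(u,t)=(N+1)\int_0^tm_V$, the claim follows.

\noindent\textit{Step 3: The inner region and conclusion.}
Choose $t$ so that $m(\{u_1>t\})=\ell$. Then $t\to0$. On $V'\cap\{u\le t\}$ we have $N|z|^2=o(1)$, and therefore $|Q/e_1|=o(\eta)$. Thus
\[
H_{V'}(u,t)\le H_{V'}(\gamma'u_1,t),\qquad\gamma'=1-\varepsilon^2-o(\eta).
\]
We have $J(\ell)\ge(N+1)t(1-\ell)-H_V(u,t)-H_{V'}(u,t)$. For $P=e_1$ this is an equality, and both sides equal $\tilde J=j_V(t)+j_{V'}(t)$. By \eqref{eq:j} and \eqref{eq:outer},
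\[
J(\ell)-\tilde J\ge\tilde J\Big[\Big(\frac c{t_1}-C\Big)\varepsilon^2-o(\varepsilon^2+\eta)\Big],
\]
with $c,C$ independent of $t_1$. Theorem~\ref{thm:all} gives $\df_N(e_1,\ell)\ge csJ_0(\ell)$, so $\df_N(e_1,\ell)\sim\tilde J$. If $t_1$ is small enough, comparison with \eqref{eq:cusp} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The bound $c_N\le c_N^1$ is trivial, and $c_N\le c_N^0$ is Proposition~\ref{prop:sharp}(i). So, if the theorem is false, there is a sequence with $s\to\infty$ such that $P$ is a rotation of neither $1$ nor $e_1$ and
\begin{equation}\label{eq:bad}
\df_N(P,\ell)\le\min\{c_N^0(\ell),c_N^1(\ell)\}\,D_N(P)^2 .
\end{equation}

\noindent\textit{Step 1: A priori bounds.}
We have $c_N^0(\ell)=(N+1)\varphi(r)J_0(\ell)$ and $\df_N(e_1,\ell)\le b_N(\ell)=(N+1)rJ_0(\ell)$. By \eqref{eq:ratio},
\begin{equation}\label{eq:hyp}
g(\ell)-1\le\frac{J(\ell)}{J_0(\ell)}-1\le(N+1)\min\Big\{\varphi(r),\frac r{D_N(e_1)^2}\Big\}D_N(P)^2\le Cs(1-T).
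\end{equation}
Let $\ell_1=\min\{\ell,\ell_*\}$, and let $r_1,s_1,y_1,E_1,g_1$ be the corresponding values of $r,s,y,E,g$. Write $\sigma=Nx/(1-x)$, so that $2u_{1/2}=(1+\sigma)u_0$. By Lemma~\ref{lem:disconnected}, $g/(1+\sigma)$ is non-decreasing on $[\ell_1,\ell]$, and hence so is $(g-T)/(1+\sigma)$. Together with \eqref{eq:hyp}, this gives
\begin{equation}\label{eq:apriori}
u^*-Tu_0\le C(1-T)u_{1/2},\qquad J-TJ_0\le C(1-T)J_{1/2}\qquad\text{on }[\ell_1,\ell].
\end{equation}
Note that $J_{1/2}(x)\to0$ as $\sigma\to\infty$, uniformly in $N$. In Steps 2--4 we assume that $s_1\to\infty$, and in Step 5 that $s_1$ is bounded.

\noindent\textit{Step 2: $P$ is close to a kernel.}
By \eqref{eq:apriori}, $J(\ell_1)\to0$. So $\frac12\le(N+1)T\ell_1$, and \eqref{eq:dict} gives $(1-E_1)^{-N}\le Cs_1\min\{s_1,N\}$. Consequently $NE_1\le C\log s_1$ and $N(y_1+E_1)=s_1(1-E_1)\ge c\sqrt{s_1}$. With $\beta_1=E_1/\varphi(y_1)$, it follows that
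\[
Ny_1\to\infty,\qquad y_1\sim r_1(1-E_1),\qquad\beta_1\psi(y_1)\le\frac{NE_1}{\sqrt{Ny_1}}+\frac{2E_1}{y_1}\to0 .
\]
If $E_1>0$, then by \eqref{eq:Ebeta} we can apply Lemma~\ref{lem:comparison} with some $\beta=(1+o(1))\beta_1$. This gives
\[
\int_0^{y_1}E\,d\nu\le(1+o(1))\frac N{N-1}\beta_1,
\]
which is also true if $E_1=0$. For the rest of the integral, \eqref{eq:nu} at $\ell_1$ gives
\[
\int_{y_1}^\infty E\,d\nu=\frac{J(\ell_1)}T-\frac{1-(N+1)E_1}{(1+y_1)^{N+1}}
\le\frac{J(\ell_1)-TJ_0(\ell_1)}T+\frac{(N+1)\varphi(y_1)}{(1+y_1)^{N+1}}\,\beta_1 .
\]
By \eqref{eq:apriori} this is $o(1/T-1)+o(\beta_1)$. Adding the two estimates, we obtain
\begin{equation}\label{eq:beta1}
\frac1T-1\le(1+o(1))\frac N{N-1}\beta_1\to0 .
\end{equation}
In particular $D_N(P)^2=1-T+O((1-T)^2)$.

\noindent\textit{Step 3: Reduction to $N\to\infty$, $r\le\frac45$ and $s(1-T)\to0$.}
The monotonicity of $g/(1+\sigma)$ gives $g(\ell)\ge g_1+N(r-r_1)\,g_1/(1+s_1)$. Since $NE_1(1-E_1)^{N-1}\le\frac12$, we have
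\[
\frac{g_1}{1+s_1}\sim\frac{(1-E_1)^{1-N}}{Ny_1}\ge\frac{2E_1}{y_1}=(2+y_1)\beta_1 .
\]
Also, $g_1-T=TE_1\sum_{k=1}^N(1-E_1)^{-k}$ and $\varphi(y_1)\ge(1-o(1))(1-E_1)^2\varphi(r_1)$. Hence
\[
g(\ell)-T\ge(1-o(1))\,\beta_1\Big[\varphi(r_1)\sum_{k=1}^N(1-E_1)^{2-k}+N(2+y_1)(r-r_1)\Big].
\]
If $N$ is bounded, then $r_1,y_1\to\infty$, and the bracket divided by $s$ tends to infinity. This contradicts \eqref{eq:hyp} and \eqref{eq:beta1}.

So $N\to\infty$. By the inequality of the means, the sum is then at least $Ne^{NE_1/3}$. Moreover $D_N(e_1)^2\to2-2e^{-1/2}>\frac34$. Comparing with \eqref{eq:hyp}, we get
\[
\varphi(r_1)e^{NE_1/3}+2(r-r_1)\le(1+o(1))\min\{\varphi(r),\tfrac43r\}.
\]
The left-hand side is at least $2r-\frac12$, so eventually $r\le\frac45$. Then $\varphi(r)-\varphi(r_1)\le\frac95(r-r_1)$, and the same inequality forces $r_1\sim r$ and $NE_1\to0$. By \eqref{eq:beta1}, $s(1-T)\le CNE_1\to0$.

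\noindent\textit{Step 4: The second order term.}
Define $\beta>0$, $\bar y$ and $y_2$ by
\[
\frac N{N-1}\beta+2K\beta^2=\frac1T-1,\qquad\bar y=r\Big(1-\frac\beta2\Big),\qquad N\beta\varphi(y_2)=\frac1{10}.
\]
Then $s\beta\to0$ and $y_2\ge2r$. We claim that
\begin{equation}\label{eq:claim}
\int_{\bar y}^\infty E\,d\nu\ge\beta\int_{\bar y}^\infty\varphi\,d\nu-o(s^2\beta^2)J_0(\ell).
\end{equation}

Suppose first that $E\ge E_\beta$ on $[\bar y,y_2]$. Then $\beta\varphi-E\le2K\beta^2\varphi\psi$ on this interval, and $\beta\varphi-E\le10N\beta^2\varphi^2$ to its right. The claim follows because $N(r-\bar y)\to0$, so that
\[
\int_{\bar y}^\infty\varphi\psi\,d\nu\le Cs^{3/2}J_0(\ell),\qquad
N\int_{2r}^\infty\varphi^2d\nu\le\frac{Cs^2}{(1+2r)^{N+1}}=o(s^2)J_0(\ell).
\]

Suppose now that $E(y_3)<E_\beta(y_3)$ for some $y_3\in[\bar y,y_2]$. We show that $I\le I_\beta$ on $[0,y_3]$. If $y_3\le y_*$, this is Lemma~\ref{lem:comparison}(i). If $y_3>y_*$, consider a regular level $y\in(y_*,y_3)$. By \eqref{eq:dict} we have $d\sigma/dy\ge N$, and the monotonicity of $g/(1+\sigma)$ implies
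\[
E'\ge\frac{(1-E)^2}{1+N(y+E)}.
\]
Recall that $Ny_*\ge Ny_1\to\infty$. Wherever $E<E_\beta$ we have $NE\le\frac1{10}$, and so $E'\ge\frac1{2Ny}>\frac1{5Ny}\ge E_\beta'$ by \eqref{eq:Ebeta}. Thus $E-E_\beta$ increases wherever it is negative, and it must be negative on all of $[y_*,y_3]$. Lemma~\ref{lem:comparison}(i) at $y_*$ now gives $I\le I_\beta$ on $[0,y_*]$, and hence on $[0,y_3]$. We subtract the inequality of Lemma~\ref{lem:comparison}(ii) at $\bar y$ from the identity $\int_0^\infty E\,d\nu=\beta\int_0^\infty\varphi\,d\nu+2K\beta^2$. This yields \eqref{eq:claim} with no error term.

We insert \eqref{eq:claim} in \eqref{eq:nu}. On $[\bar y,r]$ we have $(1-\ell)(y-r)+\beta\varphi(y)\ge\beta r/3$, and the density of $\nu$ is at least $N^2J_0(\ell)/2$. On $[r,\infty)$ we use \eqref{eq:moments}. The result is
\[
\frac{J(\ell)}{TJ_0(\ell)}\ge1+\frac{N\beta}{N-1}\big(1+(N+1)\varphi(r)\big)+\Big(\frac1{12}-o(1)\Big)s^2\beta^2 .
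\]
Both $TN\beta/(N-1)$ and $D_N(P)^2$ are equal to $1-T+O(\beta^2)$. Therefore
\[
\frac{\df_N(P,\ell)}{J_0(\ell)}\ge(N+1)\varphi(r)D_N(P)^2-Cs\beta^2+\Big(\frac1{12}-o(1)\Big)s^2\beta^2 .
\]
Since $s\to\infty$, we get $\df_N(P,\ell)>c_N^0(\ell)D_N(P)^2$, which contradicts \eqref{eq:bad}.

\noindent\textit{Step 5: The case of bounded $s_1$.}
Applying \eqref{eq:apriori} at a large fixed value of $\sigma$, we see as in Step 2 that $T\ge c$. Since $g\ge T(1+\sigma)/(1+s_1)$ on $[\ell_1,\ell]$, we have
\begin{equation}\label{eq:twosided}
c\,u_{1/2}\le u^*\le Cu_{1/2},\qquad J\le CJ_{1/2}\qquad\text{on }[\ell_1,\ell].
\end{equation}
We claim that, after rotations, there is $a\in(0,1]$ such that
\begin{equation}\label{eq:limit}
\big\|P-\sqrt{1-a}-\sqrt a\,e_1\big\|_N\to0,\qquad\df_N(P,\ell)\ge(a-o(1))\df_N(e_1,\ell).
\end{equation}

Assume first that $N$ is constant. Then $\ell\to1$, and $P$ converges to some $f\in\mathcal P_N$. If $n$ is the largest multiplicity of a zero of $f$, then $u_f^*(x)$ is comparable to $(1-x)^n$ near $1$. By \eqref{eq:twosided}, $n=N-1$. Placing this zero at infinity, we get $f=\sqrt{1-a}+\sqrt a\,e_1$ with $a>0$. Moreover, $u_f^*(x)\sim a\,u_{e_1}^*(x)$ as $x\to1$. Indeed, $u_f\sim au_1$ at infinity, while the other zero is negligible if $N\ge3$ and is symmetric to the first if $N=2$. Now $J/J_{1/2}$ is non-decreasing on $[\ell_1,1)$, and for $e_1$ this quotient has a finite positive limit at $1$. Since $J_0=o(J_{1/2})$ at $1$, \eqref{eq:limit} follows.

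Assume next that $N\to\infty$, and rotate so that $u(0)=T$. Then $P(\zeta/\sqrt N)$ converges locally uniformly to an entire function $f\not\equiv0$. The function $U=|f|^2e^{-|\zeta|^2}$ is integrable, and hence tends to zero at infinity. Let $\mu_U$ be its distribution function and $U^*$ its decreasing rearrangement, with respect to $dA/\pi$. By Fatou's lemma and \eqref{eq:twosided}, for small $t$,
\begin{equation}\label{eq:loglog}
\mu_U(t)\le\limsup N\mu(t)\le\log\tfrac1t+\log\log\tfrac1t+C .
\end{equation}
Choose finitely many zeros of $f$, of total multiplicity $n\ge0$. For small $t$, add to $\{U>t\}$ the small components of $\{U\le t\}$ around these zeros. The resulting set has measure $\hat\mu(t)=\mu_U(t)+o(1)$. The proof of Lemma~\ref{lem:iso}, with the planar isoperimetric inequality, gives
\[
-t\hat\mu'\ge\frac{\hat\mu}{\hat\mu-n}\ge1+\frac n{\hat\mu}.
\]
For $n=0$ this shows that $\mu_U(t)\ge\log\frac1t-C$. For $n\ge2$ it would give $\hat\mu(t)\ge\log\frac1t+(2-o(1))\log\log\frac1t$, which contradicts \eqref{eq:loglog}. So $f$ has at most one zero. By Hadamard's theorem, $f=p(\zeta)e^{c_1\zeta+c_2\zeta^2}$ with $\deg p\le1$, and $|c_2|<\frac12$ by integrability. Then $\mu_U(t)\sim(1-4|c_2|^2)^{-1/2}\log\frac1t$, so $c_2=0$. Rotations of size $O(N^{-1/2})$ act on $U$ as translations in the limit, so we may also assume $c_1=0$.

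The convergence $u(\zeta/\sqrt N)\to U(\zeta)$ is uniform on $\C$. Otherwise we would have $u(z)\ge c$ at points with $N|z|^2\to\infty$. Centering there would produce a second non-zero limit $U'$, and \eqref{eq:loglog} would hold for $\mu_U+\mu_{U'}\ge2\log\frac1t-C$, which is impossible.

Consequently $u^*(\sigma/(N+\sigma))\to U^*(\sigma)$ for each $\sigma$. The bound for $J$ in \eqref{eq:twosided} then gives $\int U^*=1$. Up to a rotation, $f=\sqrt{1-a}+\sqrt a\,\zeta$, and the first part of \eqref{eq:limit} holds. For this $f$ we have $U^*(\sigma)e^\sigma/\sigma\to a$ as $\sigma\to\infty$. So $a>0$ by \eqref{eq:twosided}, and $g(\ell)\ge(a-o(1))s$ by the monotonicity of $g/(1+\sigma)$. Hence $\df_N(P,\ell)\ge(g(\ell)-1)J_0(\ell)\ge(a-o(1))b_N(\ell)$. This completes the proof of \eqref{eq:limit}.

From \eqref{eq:bad} and \eqref{eq:limit} we get $D_N(P)^2\ge(a-o(1))D_N(e_1)^2$. With $T_1=(1-1/N)^{N-1}$, this means that $\sqrt T\le1-a+a\sqrt{T_1}+o(1)$. On the other hand, evaluating $u$ at the point $x=a/N$, $\theta=0$, we find
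\[
\sqrt T+o(1)\ge\sqrt{1-a}\Big(1-\frac aN\Big)^{\frac N2}+a\Big(1-\frac aN\Big)^{\frac{N-1}2}\ge\sqrt{1-a}\Big(1-\frac a2\Big)+a\sqrt{T_1}.
\]
Since $1-a/2>\sqrt{1-a}$, the two bounds force $a=1$. But then Lemma~\ref{lem:e1} contradicts \eqref{eq:bad}.
\end{proof}

\section{Best constants in the Bargmann--Fock space}
\label{sec:Fock}

Let $\mathcal F^2$ be the space of entire functions with $\|f\|^2=\int_\C|f|^2e^{-\pi|z|^2}dA<\infty$. For $\|f\|=1$, let $D(f)$ be the distance from $f$ to the set of functions $e^{i\theta}e^{\pi\bar az-\pi|a|^2/2}$. By Proposition~\ref{prop:sharp}(ii) below, we can enlarge $s_0$ so that $c_N^1(\ell)\ge b_N(\ell)$ whenever $N\ge3$ and $s\ge s_0$.

\begin{cor}\label{cor:Fock}
If $f\in\mathcal F^2$ has norm one and $\Omega\subset\C$ has finite Lebesgue measure $|\Omega|$, then
\[
\int_\Omega|f|^2e^{-\pi|z|^2}dA\le1-e^{-|\Omega|}-\tfrac12|\Omega|e^{-|\Omega|}D(f)^2,
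\]
and $\frac12$ is the best absolute constant. If $|\Omega|>s_0$, the factor $\frac12$ can be removed, and $|\Omega|e^{-|\Omega|}$ is the best constant for sets of that measure.
\end{cor}

The quantity $|\Omega|e^{-|\Omega|}$ appears in \cite[Section 5]{GGRT} as the sharp bound for the second variation at $f=1$. The corollary shows that, for large sets, this infinitesimal constant is valid globally.

\begin{proof}
By density we may assume that $f$ is a polynomial. Let $P_N$ be the normalization of $f(\sqrt{N/\pi}\,z)$ in $\mathcal P_N$, and let $\Omega_N=\sqrt{\pi/N}\,\Omega$. By \cite[Lemmas 4.1--4.3]{GO}, we have $Nm(\Omega_N)\to|\Omega|$ and $D_N(P_N)\to D(f)$, and $C_{N,\Omega_N}(P_N)$ tends to the integral above. The first inequality thus follows from Theorem~\ref{thm:all}. The second follows from Theorem~\ref{thm:exact}, which gives $c_N\ge b_N$ for $N\ge3$ and $s\ge s_0$.

For the normalized monomials $f_k$ we have $\sup|f_k|^2e^{-\pi|z|^2}\to0$, and so $D(f_k)^2\to2$. Letting $k\to\infty$ and then $|\Omega|\to0$ shows that $\frac12$ is optimal. The last claim follows from the computation in Proposition~\ref{prop:sharp}(i), applied to $1+\varepsilon f_2$. There the centered disc loses $\varepsilon^2(|\Omega|+\frac12|\Omega|^2)e^{-|\Omega|}$ to leading order, and its deformation recovers $\frac12\varepsilon^2|\Omega|^2e^{-|\Omega|}$.
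\end{proof}

\section{Sharpness}
\label{sec:sharp}

Let $T_{\min}(N)$ be the minimum of $T$ over the polynomials of norm one in $\mathcal P_N$. The following facts do not depend on the main results.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(i)] $c_N(\ell)\le c_N^0(\ell)$ for all $N\ge2$ and $\ell\in(0,1)$.
\item[(ii)] $\df_N(e_1,\ell)/b_N(\ell)\to1$ as $s\to\infty$, uniformly in $N\ge3$.
\item[(iii)] For each $N\ge2$, $c_N(\ell)/b_N(\ell)\to\frac12\big(1+\sqrt{T_{\min}(N)}\big)$ as $\ell\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This is a second variation of the kind computed in \cite{GGRT,NRT2}. Let $P=(1+\varepsilon e_2)/\sqrt{1+\varepsilon^2}$. For small $\varepsilon$ the maximum of $u$ is at the origin, so $D_N(P)^2\sim\varepsilon^2$. We have
\begin{gather*}
C_{N,\Omega^*}(1)-C_{N,\Omega^*}(P)\sim\varepsilon^2b_N(\ell)\Big(1+\frac{Nr}2\Big),\\
u=u_0+2\varepsilon\tbinom N2^{1/2}x(1-x)^{N-1}\cos2\theta+O(\varepsilon^2).
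\end{gather*}
Replace $\Omega^*$ by the set $\{x<\ell+\varepsilon\rho\cos2\theta\}$, where $\rho=\frac{2\ell}N\binom N2^{1/2}$. The measure does not change, and the concentration increases by
\[
\tfrac14N(N+1)(1-\ell)^{N-1}\rho^2\varepsilon^2+O(\varepsilon^3)=\varepsilon^2b_N(\ell)\frac{(N-1)r}2+O(\varepsilon^3).
\]
Hence $c_N(\ell)\le b_N(\ell)(1+r/2)=c_N^0(\ell)$.

(ii) The optimal set for $e_1$ is an annulus $\{a<x<a+\ell\}$ with $a\le1/N$ and $u_1(a)=u_1(a+\ell)$. For large $s$, the function $u_1$ decreases on $[\ell,1]$, so $Na\le Cu_1(a)\le Cu_1(\ell)$. Therefore
\[
0\le b_N(\ell)-\df_N(e_1,\ell)\le(N+1)a\,u_1(\ell)\le CN\ell(1-\ell)^{N-2}\,b_N(\ell).
\]
The factor $N\ell(1-\ell)^{N-2}$ tends to $0$ as $s\to\infty$, uniformly in $N\ge3$.

(iii) We have $(1-T)/D_N(P)^2=\frac12(1+\sqrt T)$. As $\ell\to0$, the quotient $\df_N(P,\ell)/b_N(\ell)$ tends to $1-T$, uniformly in $P$. So it only remains to show that $\df_N(P,\ell)\ge(1-O(\ell))(1-T)b_N(\ell)$ when $\varepsilon^2=1-T$ is small. Here the constants may depend on $N$.

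After a rotation, $P=\sqrt T+\varepsilon Q$ with $Q$ of norm one and orthogonal to $e_0$ and $e_1$. Thus $|u-Tu_0|\le C\varepsilon x$. The super-level set of measure $\ell$ then lies between the discs $\{x<\ell(1\pm C\varepsilon)\}$, and between them $u$ oscillates by $O(\varepsilon\ell)$. Replacing this set by $\Omega^*$ changes the concentration by $O(\varepsilon^2\ell^2)$. Finally, $C_{N,\Omega^*}(P)\le C_{N,\Omega^*}(1)-\varepsilon^2b_N(\ell)$, because $C_{N,\Omega^*}(e_k)$ decreases with $k$.
\end{proof}

For $P=e_{\lfloor N/2\rfloor}$ we have $T=O(N^{-1/2})$, so $T_{\min}(N)\to0$. By (iii), the factor $\frac12$ in Theorem~\ref{thm:all} is optimal. It is also optimal in \eqref{eq:GO}, since $(1-\ell)^{N+1}C_{N,\Omega^*}(1)\sim b_N(\ell)$ as $\ell\to0$.

The quotient of the values of $T$ for $e_2$ and for $e_1$ is $2\big(1-\frac1{N-1}\big)^{N-2}$, which is smaller than $1$ when $N\ge4$. For these $N$, part (iii) shows that $c_N(\ell)<\min\{c_N^0(\ell),c_N^1(\ell)\}$ when $\ell$ is small. So the threshold in Theorem~\ref{thm:exact} cannot be removed.

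Finally, fix $\ell$ and let $N\to\infty$. By (ii),
\[
\frac{c_N^0(\ell)}{c_N^1(\ell)}\to\big(1-e^{-1/2}\big)\,\frac{2-\ell}{1-\ell}.
\]
This limit increases with $\ell$ and equals $1$ at $\ell=2-\sqrt e$, which is the transition announced in the introduction.

\end{document}
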